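\documentclass[10pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eb}{\bar e}
\newcommand{\cE}{\mathcal E}

\title{The maximum number of triangles in regular graphs of large even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of triangles in an $n$-vertex $k$-regular graph, together with all extremal graphs, for every sufficiently large $k$ and every admissible $n$. Chen, Gong, Lu, Tu and Yuan solved this problem except when $k$ is even and the remainder $r$ of $n$ modulo $k+1$ is even and greater than $2(k+1)/3$. We show that two families compete in this range. Apart from copies of $K_{k+1}$, an extremal graph is built either from two cliques and one further vertex or from three cliques. The number of triangles in the second family depends on the remainder of $k$ modulo $k-r$. For large $k$, it follows that the triangle case of a conjecture of Cambie, de Joannis de Verclos and Kang fails exactly when the second family is extremal, and that a conjecture of Petingi and Rodr\'iguez holds from order $2k$ onwards, which is best possible.
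\end{abstract}

\section{Introduction}
Among graphs with $n$ vertices and maximum degree at most $k$, the number of triangles is maximized by taking as many disjoint copies of $K_{k+1}$ as possible and one clique on the leftover vertices. This was conjectured by Gan, Loh and Sudakov~\cite{GLS} and proved by Chase~\cite{Chase}. The graph just described is not $k$-regular unless $k+1$ divides $n$, and Cambie, de Joannis de Verclos and Kang~\cite{CDK} studied what happens when regularity is required. A special case of their conjecture, called the \textbf{CDK Conjecture} in~\cite{CGLTY}, asserts that a $k$-regular graph with the most triangles has at least $\lfloor n/(k+1)\rfloor-1$ components isomorphic to $K_{k+1}$.

Let $\tau(G)$ denote the number of triangles in $G$. An order $n>k$ is \emph{admissible} if $nk$ is even. For such $n$, let $\tau_k(n)$ be the largest value of $\tau$ on $k$-regular graphs of order $n$, and call the graphs attaining it \emph{extremal}. We always write $n=q(k+1)+r$ with $q\ge1$ and $0\le r\le k$, and we put
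\[
f(n,k)=\frac{nk(k-1)-r(k+1-r)(k+1+r)}6 .
\]
Chen, Gong, Lu, Tu and Yuan~\cite[Theorem~1.1]{CGLTY} proved that $\tau_k(n)=f(n,k)$, and found the extremal graphs, in all cases except when
\begin{equation}\label{range}
k\text{ and }r\text{ are even}\quad\text{and}\quad 3r>2(k+1).
\end{equation}
In the range~\eqref{range} they showed that $1\le f(n,k)-\tau_k(n)\le r(2r-k-2)/4$. They also proved that the upper estimate is not always attained, and thereby disproved the CDK Conjecture for even $k\ge18$. For $q=1$, complementation turns the problem into that of minimizing triangles in $r$-regular graphs of odd order $k+1+r$. This case was settled for orders at least $10^9$ by He, Hou, Ma and Xie~\cite{HHMX}, who extended a theorem of Lo~\cite{Lo}.

In this paper, we settle the whole range~\eqref{range} for large $k$. Put $a=(k-r)/2$. The extremal graphs come from two families.

\begin{construction}[$\mathcal A$]\label{conA}
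Take a vertex $z$ and two disjoint cliques $X_1\cup X_2$ and $Y_1\cup Y_2$, where $|X_1|=|Y_1|=k/2$ and $|X_2|=|Y_2|=r/2$. Join $z$ to all of $X_1\cup Y_1$. Add any $a$-regular bipartite graph between $X_1$ and $Y_1$, and any $(a+1)$-regular bipartite graph between $X_2$ and $Y_2$. Let $\mathcal A$ be the family of $k$-regular graphs obtained in this way.
\end{construction}

\begin{construction}[$\mathcal B$]\label{conB}
For $a\ge1$, let $\mathcal B$ be the family of $k$-regular graphs whose vertex set can be partitioned into cliques $X,Y,Z$ with $|X|=|Y|=k+1-a$ and $|Z|=k$, so that at most one vertex of $X$ and at most one vertex of $Y$ have neighbors in both of the other two cliques.
\end{construction}

The graphs in $\mathcal A$ have order $k+1+r$ and are the complements of Lo's extremal graphs~\cite{Lo}. The graphs in $\mathcal B$ have order $2(k+1)+r$. Cliques of the same three sizes are used in the proof of~\cite[Lemma~6.1]{CGLTY}, where the edges leaving $Z$ form a matching. In $\mathcal B$ these edges are concentrated on as few vertices as possible.

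When $a\ge1$, let $\rho\in\{0,\dots,a-1\}$ be the remainder of $k/2$ modulo $a$. Define
\[
D_1=\frac{r(2r-k-2)}4,\qquad
D_2=\begin{cases}
a(k+1+r)-\dfrac k2+2\rho(a-\rho),&\text{if }q\ge2\text{ and }r<k,\\[4pt]
\infty,&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that, whenever $k\ge k_0$ and~\eqref{range} holds,
\[
\tau_k(n)=f(n,k)-\min\{D_1,D_2\}.
\]
The complete list of extremal graphs is as follows.
\begin{enumerate}
\item[$(i).$] If $D_1\le D_2$, the graphs $(q-1)K_{k+1}\cup A$ with $A\in\mathcal A$.
\item[$(ii).$] If $D_2\le D_1$, the graphs $(q-2)K_{k+1}\cup B$ with $B\in\mathcal B$.
\end{enumerate}
\end{theorem}

The constant $k_0$ does not depend on $n$. Together with~\cite[Theorem~1.1]{CGLTY}, Theorem~\ref{main} therefore solves the problem at every admissible order for all but finitely many degrees. The lower bound needs no assumption on the size of $k$.

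\begin{theorem}\label{lower}
If~\eqref{range} holds, then $\tau_k(n)\ge f(n,k)-\min\{D_1,D_2\}$.
\end{theorem}

\begin{remark}
We expect equality in Theorem~\ref{lower} for every $k$, but we do not prove this. Our upper bound uses a stability argument, and we have not computed $k_0$.
\end{remark}

Theorem~\ref{main} locates all counterexamples to the CDK Conjecture for large $k$, since the conjecture holds outside~\eqref{range} by~\cite{CGLTY}. Let $\sigma_0=(33-\sqrt{33})/176=0.1548\ldots$.

\begin{corollary}\label{corCDK}
If $k\ge k_0$ and~\eqref{range} holds, then the CDK Conjecture is true for $(n,k)$ if and only if $D_1<D_2$. In particular, for fixed $\varepsilon>0$, large $k$ and $q\ge2$, it is false when $0<k-r\le(\sigma_0-\varepsilon)k$ and true when $k-r\ge(\sigma_0+\varepsilon)k$.
\end{corollary}
\begin{proof}
The first assertion holds because the graphs in $\mathcal B$ are connected. For the second, put $x=a/k$. Up to $o(1)$, the ratio $(D_2-D_1)/k^2$ equals $-4x^2+\frac72x-\frac14+2\rho(a-\rho)/k^2$. The last term lies in $[0,x^2/2]$, so this expression is negative for $x\le1/14$ and positive for $1/12\le x\le1/6$. For $1/14<x<1/12$ we have $\rho=k/2-6a$, and the expression becomes $-88x^2+\frac{33}2x-\frac34$. On this interval it changes sign only at $x=\sigma_0/2$.
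\end{proof}

A $k$-regular graph $G$ of order $n$ has $n\binom k2-3\tau(G)$ induced paths on three vertices, so the extremal graphs are also those with the fewest such paths. In this language, Petingi and Rodr\'iguez~\cite{PR} conjectured that the extremal graphs of order $n+k+1$ arise from those of order $n$ by adding a component $K_{k+1}$. For even $k\ge18$, this fails at $n=2k-1$ and holds for $n\ge Ck$, with an unspecified constant $C$~\cite[Theorems~1.3 and~1.4]{CGLTY}. The numbers $D_1$ and $D_2$ do not depend on $q$ once $q\ge2$, and $D_2=\infty$ when $r=k$. Hence Theorem~\ref{main} and~\cite[Theorem~1.1]{CGLTY} give the optimal threshold.

\begin{corollary}\label{corPR}
For $k\ge k_0$ and every admissible $n\ge2k$, we have $\tau_k(n+k+1)=\tau_k(n)+\binom{k+1}3$, and a graph of order $n+k+1$ is extremal if and only if it is the disjoint union of $K_{k+1}$ and an extremal graph of order $n$.
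\end{corollary}

The rest of the paper is arranged as follows. Section~\ref{sec:pre} collects the counting tools, and Section~\ref{sec:lower} proves Theorem~\ref{lower}. In Section~\ref{sec:structure}, we show that an extremal graph splits into $q+1$ almost complete parts. In Section~\ref{sec:main}, we determine these parts exactly and prove Theorem~\ref{main}.

\section{Preliminaries}\label{sec:pre}
All graphs are finite and simple. We write $N[v]$ for the closed neighborhood of $v$, $\ov F$ for the complement of $F$, and $\eb(S)$ for the number of nonedges (nonadjacent pairs of distinct vertices) in a vertex set $S$. For real $x$, let $x^+=\max\{x,0\}$. From now on~\eqref{range} is assumed, and
\[
m=k+1,\qquad s=m-r=2a+1.
\]
Thus $3r\ge2m+2$, $s<m/3$, $a<m/6$, and $D_1=\frac r2\left(\frac r2-a-1\right)=r(r-s-1)/4$.

Following~\cite{CGLTY}, let $\Psi(F)=|V(F)|+6e(F)+6\tau(F)$. This is the number of ordered triples of vertices whose entries are pairwise equal or adjacent. When $F$ is understood, $\Psi(S)$ means $\Psi(F[S])$. For $N=jm+r'$ with $0\le r'<m$, let $g(N)=jm^3+r'^3$. The next lemma is the form of Chase's argument~\cite{Chase} given in~\cite[Lemmas~3.1 and~3.2]{CGLTY}.

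\begin{lemma}\label{chase}
If $F$ has $N$ vertices and $\Delta(F)\le k$, then $\Psi(F)\le g(N)$ and
\[
\sum_{v\in V(F)}\bigl(\Psi(F)-\Psi(F-N[v])\bigr)\le\sum_{v\in V(F)}(d(v)+1)^3.
\]
\end{lemma}

For such $F$, define the \emph{deficit} $D(F)=(g(N)-\Psi(F))/6\ge0$. It is unchanged by adding a component $K_m$. If $G$ is $k$-regular of order $n$, then $D(G)=f(n,k)-\tau(G)$. For $N\ge m$ and $0\le t\le m$, put
\begin{equation}\label{phi}
\phi(t)=\frac{g(N)-g(N-t)-t^3}6=
\begin{cases}
r't(r'-t)/2,&t\le r',\\
(m+r')(t-r')(m-t)/2,&t\ge r'.
\end{cases}
\end{equation}
Then $\phi\ge0$, and Lemma~\ref{chase} gives
\begin{equation}\label{average}
\frac1N\sum_{v\in V(F)}\bigl(D(F-N[v])+\phi(d(v)+1)\bigr)\le D(F).
\end{equation}

We use three elementary facts. Deleting a vertex of degree $d$ lowers $\Psi$ by at most $(d+1)^3-d^3\le3(d+1)^2$. If $\Delta(F)\le k$, deleting an edge lowers $\Psi$ by at most $6m$. Finally, in a graph with $e$ edges the degrees of two adjacent vertices add up to at most $e+1$, so
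\begin{equation}\label{squares}
\sum_x d(x)^2\le e(e+1).
\end{equation}

Now let $B_1,B_2,\dots$ be disjoint vertex sets in a graph $F$ with $\Delta(F)\le k$. Put $a_i=m-|B_i|$. For $x\in B_i$, put $a_x=a_i$, and let $h_x$ be the number of nonedges in $B_i$ that contain $x$. Then $x$ has at most $a_x+h_x$ neighbors outside $B_i$, with equality if $d(x)=k$. In particular, $h_x\ge-a_x$. For any vertex $v$, let $d_j(v)=|N(v)\cap B_j|$. Goodman's formula~\cite{Goodman} reads
\begin{equation}\label{goodman}
\Psi(B_i)=|B_i|^3-3\sum_{x\in B_i}h_x(|B_i|-h_x)-6\tau(\ov{F[B_i]}).
\end{equation}
With $p(u)=mu^2-\frac23u^3$, it gives
\begin{equation}\label{part}
\Psi(B_i)+3\sum_{x\in B_i}(a_i+h_x)^2
=m^3-3m^2a_i+6p(a_i)-3\sum_{x\in B_i}h_x(m-3a_i-2h_x)-6\tau(\ov{F[B_i]}).
\end{equation}

\begin{lemma}\label{identity}
Let $G$ be $k$-regular of order $n$, and let $B_1,\dots,B_{q+1}$ partition $V(G)$. For $x\in B_i$, let $\pi_x$ be the sum of $d_j(x)d_l(x)$ over all $j<l$ with $j,l\ne i$. Let $T$ be the number of triangles meeting three parts, and let $U=\sum_i\sum_{x\in B_i}\sum_{j\ne i}\eb(N(x)\cap B_j)$. Then $D(G)=P+R$, where
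\[
P=2p(s/2)-\sum_i p(a_i),\qquad
R=\frac12\sum_x h_x(m-3a_x-2h_x)+\sum_x\pi_x-T+U+\sum_i\tau(\ov{G[B_i]}).
\]
\end{lemma}
\begin{proof}
Classify the triples counted by $\Psi(G)$ by the number of parts they meet. For $x\in B_i$ we have $\sum_{j\ne i}d_j(x)^2=(a_x+h_x)^2-2\pi_x$. Hence
\[
\Psi(G)=\sum_i\Psi(B_i)+3\sum_x\bigl((a_x+h_x)^2-2\pi_x\bigr)-6U+6T.
\]
Now apply~\eqref{part}, and use $\sum_i a_i=s$ and $g(n)=(q+1)m^3-3m^2s+12p(s/2)$.
\end{proof}

A triangle meeting three parts is counted by $\pi_x$ at each of its vertices $x$. So if $S\subseteq V(G)$ contains $T(S)$ such triangles, then
\begin{equation}\label{dropT}
\sum_x\pi_x-T\ge\sum_{x\in S}\pi_x-T(S).
\end{equation}
We also record two identities, obtained by expanding the cubes:
\begin{gather}
p(u)+p(v)=2p\Bigl(\frac{u+v}2\Bigr)+\frac12(u-v)^2(m-u-v),\label{pconvex}\\
P_0:=2p(s/2)-2p(a)-p(1)=a(m+r)-\frac k2.\label{Pzero}
\end{gather}
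Our last tool is a theorem of H\"aggkvist~\cite{Hag}.

\begin{lemma}\label{hagg}
Every triangle-free graph with $N$ vertices and minimum degree greater than $3N/8$ has a homomorphism to $C_5$.
\end{lemma}

\section{Proof of Theorem~\ref{lower}}\label{sec:lower}
\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
It is enough to show that $\mathcal A$ and (for $a\ge1$) $\mathcal B$ are nonempty, and that their members have deficits $D_1$ and $P_0+2\rho(a-\rho)$, respectively.

The family $\mathcal A$ is nonempty because $a\le k/2$ and $a+1\le r/2$. For $A\in\mathcal A$, formula~\eqref{goodman} gives $D(A)=\tau(\ov A)$. A triangle of $\ov A$ consists of $z$ and a nonedge of $A$ between $X_2$ and $Y_2$. Thus $D(A)=\frac r2(\frac r2-a-1)=D_1$.

Let $a\ge1$ and write $k/2=\ell a+\rho$. Put $u=m-a-\ell$, so that $u\ge k/2+1-a\ge a+1$. Take disjoint cliques $X=\{x_i:i\in\mathbb Z_u\}\cup X'$, $Y=\{y_i:i\in\mathbb Z_u\}\cup Y'$ and $Z$, where $|X'|=|Y'|=\ell$ and $|Z|=k$. Join $x_i$ to $y_{i+j}$ for $1\le j\le a$. Then, for $1\le j\le\rho$, replace the edges $x_0y_j$ and $x_{j-a-1}y_0$ by $x_{j-a-1}y_j$. This pair was not an edge, because $u\ge a+1$. Finally, split $Z$ into $2\ell$ sets of size $a$ and two sets of size $\rho$. Join each vertex of $X'\cup Y'$ to its own set of size $a$, and join each of $x_0,y_0$ to its own set of size $\rho$. The resulting graph lies in $\mathcal B$.

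Now let $B\in\mathcal B$ be arbitrary, and apply Lemma~\ref{identity} to the partition $X,Y,Z$. We have $P=P_0$, $U=0$ and $h_x=0$ for all $x$. Each vertex of $Z$ has one neighbor outside $Z$, so $T=0$ and $\pi_x=0$ on $Z$. Equally many edges leave $X$ and $Y$, so each of them sends $k/2$ edges to $Z$. With at most one exception, every vertex of $X$ has $0$ or $a$ neighbors in $Z$. Hence $\sum_{x\in X}\pi_x=\rho(a-\rho)$, and the same holds for $Y$. Therefore $D(B)=P_0+2\rho(a-\rho)$.
\end{proof}

\section{The approximate structure of extremal graphs}\label{sec:structure}
Suppose that Theorem~\ref{main} fails for infinitely many $k$. By Section~\ref{sec:lower}, for each such $k$ we can fix $n$ and a $k$-regular graph $G$ of order $n$ that is not listed in the theorem and satisfies
\begin{equation}\label{budget}
D(G)\le\min\{D_1,D_2\}\le r^2/4.
\end{equation}
We pass to subsequences freely, and assume that $s/m\to\sigma\in[0,1/3]$. Asymptotic notation refers to $k\to\infty$ and is uniform over vertices and parts. Implied constants may depend on $\sigma$, and $q$ may grow arbitrarily fast. Throughout this section, $F$ denotes a sequence of graphs with $\Delta(F)\le k$ that need not be regular.

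We measure how far a set $B\subseteq V(F)$ is from inducing $K_m$ by
\[
\theta(B)=m^2-|B|^2+8\eb(B).
\]
If $|B|>m$, then $2\eb(B)\ge|B|(|B|-m)$, and so $|B|^2-m^2\le4\eb(B)$. It follows that, for every $B$,
\begin{equation}\label{theta}
m\bigl|m-|B|\bigr|+\eb(B)\le\theta(B)\le8\bigl(m\bigl|m-|B|\bigr|+\eb(B)\bigr).
\end{equation}
The number of edges leaving $B$ is at most $|B|(m-|B|)+2\eb(B)\le\theta(B)$.

\begin{lemma}\label{cluster}
Suppose that $F$ has $jm+o(m)$ vertices, where $j\ge1$ is an integer, and that $D(F)=o(m^3)$. Then $V(F)$ has a partition $B_1,\dots,B_j$ with $\sum_i\theta(B_i)=o(m^2)$.
\end{lemma}
\begin{proof}
For $v\in V(F)$, put
\[
\lambda(v)=m^2-|N[v]|^2+2\eb(N[v])=m(m-|N[v]|)+\sum_{x\in N[v]}\bigl(m-|N[x]\cap N[v]|\bigr).
\]
If $r'$ is the remainder of $|V(F)|$ modulo $m$, then $\sum_v\lambda(v)=|V(F)|m^2-\Psi(F)=r'(m^2-r'^2)+6D(F)=o(m^3)$. Choose a positive $\eta=o(1)$ with $\sum_v\lambda(v)\le\eta^4m^3$. Call $v$ \emph{good} if $\lambda(v)\le\eta^2m^2$, and \emph{bad} otherwise. There are at most $\eta^2m$ bad vertices. If $v$ is good, then $|N[v]|\ge(1-\eta^2)m$, and all but at most $\eta m$ vertices $x\in N[v]$ satisfy $|N[x]\cap N[v]|\ge(1-\eta)m$.

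Call two good vertices $u,v$ \emph{related} if $|N[u]\cap N[v]|\ge m/2$. In that case some $N[x]$ meets both $N[u]$ and $N[v]$ in at least $(1-\eta)m$ vertices, so in fact $|N[u]\cap N[v]|\ge(1-2\eta)m$. Hence this is an equivalence relation. Let $B_1,B_2,\dots$ be its classes. Each has at least $(1-3\eta)m$ vertices.

A nonedge inside a class lies in at least $m/2$ of the sets $N[x]$, so $m\sum_i\eb(B_i)\le\sum_x\lambda(x)=o(m^3)$. Next, if $v\in B_i$ has $b_v$ bad neighbors, then the second expression for $\lambda(v)$ gives $\lambda(v)\ge\frac m2(m-|B_i|-b_v)$. Summing over the vertices of all classes with fewer than $m$ elements, we obtain $\sum_i|B_i|(m-|B_i|)^+\le2\eta^4m^2+\eta^2m^2$. A class with more than $m$ elements has $\theta(B_i)\le8\eb(B_i)$. Thus $\sum_i\theta(B_i)=o(m^2)$, and this remains true after we add the bad vertices to $B_1$. By~\eqref{theta}, the number of classes is $j$.
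\end{proof}

Lemma~\ref{cluster} applies directly to $G$ when $\sigma=0$. The next three lemmas deal with $\sigma>0$.

\begin{lemma}\label{oneclique}
Let $\sigma>0$. If $F$ has $2m+r+o(m)$ vertices and $D(F)=o(m^3)$, then some $B\subseteq V(F)$ has $\theta(B)=o(m^2)$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $\theta(B)=\Omega(m^2)$ for all $B$. Let $F'$ be an induced subgraph of $F$ with $jm+r+o(m)$ vertices, where $j\in\{1,2\}$, and with $D(F')=o(m^3)$. By~\eqref{phi} and~\eqref{average}, all but $o(m)$ vertices $v$ of $F'$ satisfy $D(F'-N_{F'}[v])=o(m^3)$ and have degree in $F'$ within $o(m)$ of $0$, $r$ or $m$. No such vertex has degree $r+o(m)$, since then Lemma~\ref{cluster} would apply to $F'-N_{F'}[v]$. Deleting $\ell\le m$ vertices of degree $o(m)$ lowers $\Psi$ by $o(m^3)$ and lowers $g$ by at least $\ell^3$. As deficits are nonnegative, this forces $\ell=o(m)$. Hence all but $o(m)$ vertices $v$ of $F'$ satisfy
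\[
d_{F'}(v)=m-o(m)\quad\text{and}\quad D(F'-N_{F'}[v])=o(m^3).
\]
Apply this with $F'=F$ to choose such a vertex $v$, and apply it again with $F'=F-N[v]$. The second application shows that only $o(m^2)$ edges leave $N[v]$. By the first, almost all vertices of $N[v]$ have degree $m-o(m)$. So $\theta(N[v])=o(m^2)$, a contradiction.
\end{proof}

Suppose now that $F$ has $jm+r$ vertices, where $j\ge1$. Let $\cE(F)$ be the minimum of $\sum_{i=1}^{j-1}\theta(B_i)$ over all choices of $j-1$ disjoint sets. For a minimizing choice, let $B_0$ be the set of the remaining vertices, and put
\[
t=\sum_{i=1}^{j-1}a_i,\qquad Q=\sum_{v\in B_0}\sum_{i=1}^{j-1}d_i(v)^2.
\]
Then $|B_0|=m+r+t$. For $v\in B_0$, let $\epsilon_v$ be the number of neighbors of $v$ outside $B_0$.

We count as in~\cite[Section~6]{CGLTY}. Consider a triple counted by $\Psi(F)$ that is not contained in one part. Either it has exactly one entry in some $B_i$ with $i\ge1$, or it has one entry in $B_0$ and two in some $B_i$ with $i\ge1$. There are at most $3\sum_{x\notin B_0}(a_x+h_x)^2$ triples of the first kind and at most $3Q$ of the second. By~\eqref{part},
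\begin{equation}\label{count}
2D(F)\ge\frac{m^3+r^3-\Psi(B_0)}3-Q+\sum_{i=1}^{j-1}\Bigl(m^2a_i-2p(a_i)+\sum_{x\in B_i}h_x(m-3a_i-2h_x)\Bigr).
\end{equation}
The following lemma turns a weak bound on $\cE(F)$ into a strong one. The device of first deleting the vertices of low degree in $F[B_0]$ also comes from~\cite[Section~6]{CGLTY}.

\begin{lemma}\label{bootstrap}
Let $\sigma>0$ and $\cE(F)=o(m^2)$. Then $h_x\le m/4+o(m)$ for every $x\notin B_0$, and the numbers $\beta_i=rsa_i+\sum_{x\in B_i}h_x(r-2h_x)$, $1\le i\le j-1$, satisfy
\[
\beta_i\ge rs|a_i|,\qquad \beta_i=\Omega(m\theta(B_i)),\qquad \sum_i\beta_i\le(2+o(1))D(F).
\]
In particular, $\cE(F)=O(D(F)/m)$.
\end{lemma}
\begin{proof}
Write $\cE=\cE(F)$. By~\eqref{theta}, $\sum_i|a_i|\le\cE/m=o(m)$. Moving a single vertex from $B_i$ to $B_0$, or from $B_0$ to $B_i$, cannot decrease $\theta(B_i)$. This gives $h_x\le|B_i|/4$ for $x\in B_i$ and $d_i(v)\le3|B_i|/4$ for $v\in B_0$. So each $v\in B_0$ contributes at most $\epsilon_v\min\{\epsilon_v,3m/4\}+o(m)\epsilon_v$ to $Q$. Moreover, $\sum_v\epsilon_v\le\cE$.

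Let $Y=\{v\in B_0:\epsilon_v>s\}$. Then $|Y|\le\cE/s=O(\cE/m)=o(m)$. Deleting $Y$ and applying Lemma~\ref{chase}, we get
\[
\Psi(B_0)\le m^3+(r+t-|Y|)^3+3\sum_{v\in Y}(m-\epsilon_v)^2
\le m^3+r^3+3r^2t+3\sum_{v\in Y}\bigl((m-\epsilon_v)^2-r^2\bigr)+o(m)\cE.
\]
For $s\le d\le m$ we have
\[
(m-d)^2-r^2+d\min\{d,3m/4\}\le sd.
\]
Indeed, the left side is convex on each of $[s,3m/4]$ and $[3m/4,m]$. At $d=s$, $3m/4$ and $m$, the right side exceeds it by $0$, $(r-m/2)(r-m/4)$ and $(r-m/2)^2$, respectively. A vertex $v\in B_0\setminus Y$ contributes at most $s\epsilon_v$ to $Q$. Therefore
\[
\Psi(B_0)+3Q\le m^3+r^3+3r^2t+3s\sum_{v\in B_0}\epsilon_v+o(m)\cE.
\]
Insert this in~\eqref{count}, and use $\sum_v\epsilon_v\le\sum_i\bigl(ma_i+\sum_{x\in B_i}h_x\bigr)$ and $m^2-r^2-sm=rs$. The terms $p(a_i)$ and $a_i\sum_{x\in B_i}h_x$ are $o(m)\theta(B_i)$ in absolute value, so
\begin{equation}\label{betasum}
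2D(F)\ge\sum_i\beta_i-o(m)\cE.
\end{equation}

We have $r-2h_x\ge m/6-o(m)$. If $a_i\ge0$, this gives $\beta_i\ge rsa_i+\frac m7\sum_{x\in B_i}h_x$. If $a_i<0$, write $h_x=|a_i|+u_x$ with $u_x\ge0$. Then
\[
h_x(r-2h_x)=|a_i|(r-2|a_i|)+u_x(r-2h_x-2|a_i|)\ge(r-o(m))|a_i|+\frac m7u_x.
\]
Summing over $B_i$ gives $\beta_i\ge(r^2-o(m^2))|a_i|+\frac m7\sum_{x\in B_i}u_x$, and $r>2s$. In both cases $\beta_i\ge rs|a_i|$, and $\beta_i=\Omega(m\theta(B_i))$ by~\eqref{theta}. The error term in~\eqref{betasum} is thus $o(\sum_i\beta_i)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{manycliques}
If $\sigma>0$, then $\cE(G)=O(m)$.
\end{lemma}
\begin{proof}
We may assume that $q\ge2$, so $D_2$ is finite. We claim that, for large $k$, every graph $F$ with $\Delta(F)\le k$, with $jm+r$ vertices for some $j\ge1$, and with $D(F)\le\min\{D_1,D_2\}$ satisfies $\cE(F)\le m^{3/2}$. The lemma then follows from Lemma~\ref{bootstrap}.

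Suppose that the claim fails for infinitely many $k$, and for each of them choose a counterexample $F$ with $j$ minimal. Then $j\ge2$. It suffices to show that $\cE(F)=o(m^2)$, because Lemma~\ref{bootstrap} then gives $\cE(F)=O(m)$, a contradiction.

By Lemma~\ref{chase}, there is a vertex $v$ such that $u=d(v)+1$ satisfies $\Psi(F)-\Psi(F-N[v])\le u^3$. Equivalently, $D(F-N[v])+\phi(u)\le D(F)$. If $1\le u\le r-1$, then $\phi(u)\ge r(r-1)/2>D_1$. If $r+2\le u\le m-2$, then $\phi(u)\ge(m+r)(2a-1)>D_2$. Hence $u\in\{r,r+1,m-1,m\}$.

If $u\in\{r,r+1\}$, then Lemma~\ref{cluster}, applied to $F-N[v]$, shows that $\cE(F)=o(m^2)$. So let $u\in\{m-1,m\}$, and choose a set $C\supseteq N[v]$ of size $m$. Deleting a vertex lowers $\Psi$ by at most $m^3-(m-1)^3$. Therefore $\Psi(F)-\Psi(F-C)\le m^3$, that is, $D(F-C)\le D(F)$. By the minimality of $j$, there are disjoint sets $B_1,\dots,B_{j-2}$ with $\sum_i\theta(B_i)\le m^{3/2}$. Delete them from $F$ to obtain a graph $F^*$ with $2m+r+O(m^{1/2})$ vertices. At most $m^{3/2}$ edges leave these sets, so
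\[
\Psi(F)\le\Psi(F^*)+\sum_i|B_i|^3+6m^{5/2}=\Psi(F^*)+(j-2)m^3+O(m^{5/2}).
\]
Thus $D(F^*)=o(m^3)$, and Lemma~\ref{oneclique} supplies one more set $B_{j-1}$ with $\theta(B_{j-1})=o(m^2)$. Again $\cE(F)=o(m^2)$.
\end{proof}

It remains to split $B_0$ in two. We delete the edges of its complement that lie in many triangles, as Lo~\cite{Lo} did. As in~\cite{HHMX}, the obstacle is then a blow-up of $C_5$. We rule it out by averaging over its five-cycles.

\begin{lemma}\label{structure}
There is a partition $B_1,\dots,B_{q+1}$ of $V(G)$ such that
\begin{equation}\label{approx}
\sum_i\eb(B_i)=o(m^2),\qquad a_1=\frac s2+o(m),\qquad a_2=\frac s2+o(m),\qquad\sum_{i\ge3}|a_i|=o(m).
\end{equation}
\end{lemma}
\begin{proof}
If $\sigma=0$, apply Lemma~\ref{cluster} with $j=q+1$. Let $\sigma>0$, and take $B_0,B_1,\dots,B_{q-1}$ attaining $\cE(G)=O(m)$. Then $\sum_{i\ge1}|a_i|=O(1)$ and $\sum_v\epsilon_v=O(m)$. The graph $H=\ov{G[B_0]}$ has $N=m+r+t$ vertices, and $d_H(v)=r+t+\epsilon_v$. By~\eqref{goodman},
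\begin{equation}\label{core}
\Psi(B_0)=m^3+(r+t)^3-3\sum_{v\in B_0}\epsilon_v(s-t-\epsilon_v)-6\tau(H).
\end{equation}
Together with~\eqref{count} and $Q\le\sum_v\epsilon_v^2$, this gives $\tau(H)=O(m^2)$.

For an edge $xy$ of $H$, let $c(xy)$ be the number of triangles of $H$ containing it. The three edges of a triangle have $c$-values adding up to at least $3(r+t)-N\ge(1/5-o(1))N$. So every triangle has an edge with $c\ge N/16$, and there are only $O(m)$ such edges. Delete these edges, and delete the $O(\sqrt m)$ vertices that lie in more than $\sqrt m$ of them. The resulting graph $H'$ is triangle-free and has minimum degree at least $r-o(m)\ge(2/5-o(1))N$.

Suppose that $H'$ is bipartite, and extend its bipartition to $B_0=B'\cup B''$. Then $\eb(B')+\eb(B'')=o(m^2)$ in $G$. Comparing the sums of $d_H$ over $B'$ and $B''$ gives $|B'|-|B''|=o(m)$, so both sets have size $m-s/2+o(m)$. Hence $B',B'',B_1,\dots,B_{q-1}$ is the required partition.

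Suppose now that $H'$ is not bipartite. By Lemma~\ref{hagg}, it has a homomorphism to $C_5$, and the five classes $V_i$, $i\in\mathbb Z_5$, are all nonempty. Thus $|V_{i-1}|+|V_{i+1}|\ge r-o(m)$ for each $i$. Since $5r>2(m+r)$, all five inequalities are tight up to $o(m)$. It follows that $\sigma=1/3$, that $|V_i|=m/3+o(m)$, and that each vertex of $V_i$ is adjacent in $H'$ to all but $o(m)$ vertices of $V_{i-1}\cup V_{i+1}$.

Now $D(G)\le D_1=(1/18+o(1))m^2$ and $rs=(2/9+o(1))m^2$. By Lemma~\ref{bootstrap}, $a_i=0$ for all $i\ge1$, and so $t=0$. For $1\le h\le m/4+o(m)$ we have $h(r-2h)\ge r-2$. The same lemma therefore shows that at most $(2+o(1))D(G)/r\le m/6+o(m)$ vertices $x\notin B_0$ have $h_x>0$. Only these vertices can have neighbors in $B_0$, so $s-2\epsilon_v\ge-o(m)$ for all $v\in B_0$. From~\eqref{count} and~\eqref{core},
\[
2D(G)\ge2\tau(H)+\sum_{v\in B_0}\epsilon_v(s-2\epsilon_v)+\sum_{x\notin B_0}h_x(m-2h_x)\ge2\tau(H)-o(m^2).
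\]
Hence $\tau(H)\le(1/18+o(1))m^2$.

On the other hand, a vertex with $\ell$ neighbors on a five-cycle forms triangles with at least $\ell-2$ of its edges. So the $c$-values along any five-cycle of $H$ add up to at least $5r-2N=3r-2m\ge2$. The graph $H'$ has $(1-o(1))(m/3)^5$ five-cycles with one vertex in each $V_i$, and each edge lies in at most $(1+o(1))(m/3)^3$ of them. Therefore
\[
\sum_{xy\in E(H')}c(xy)\ge(2-o(1))(m/3)^2.
\]
Each triangle of $H$ has at most two edges in $H'$, so $\tau(H)\ge(1/9-o(1))m^2$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We keep the graphs $G$ and the conventions of Section~\ref{sec:structure}, and we show that $G$ is listed in the theorem after all.

Start with the partition of Lemma~\ref{structure}. Only $o(m)$ vertices have $h_x\ge m/10$. Reassign these vertices so as to minimize the number of edges between different parts, and then order the parts so that $a_1\ge a_2\ge\dots\ge a_{q+1}$. The estimates~\eqref{approx} still hold. Let $S$ be the set of vertices with more than $k/2$ neighbors outside their own part. A vertex that was not eligible for reassignment has $a_x+h_x\le m/6+m/10+o(m)<k/2$. So every vertex of $S$ was eligible, and it has at least as many neighbors in its own part as in any other part.

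Write $D(G)=P+R$ as in Lemma~\ref{identity}, and put
\[
e_i=\eb(B_i),\qquad e=\sum_ie_i,\qquad b=\sum_i(-a_i)^+.
\]
Let $c_x=h_x(m-3a_x-2h_x)$ for $x\notin S$, and $c_x=h_x(m-3a_x-2h_x)+2\pi_x$ for $x\in S$. By~\eqref{dropT},
\begin{equation}\label{Rc}
R\ge\frac12\sum_xc_x-T(S)+U.
\end{equation}

\begin{claim}\label{clc}
Every vertex $x$ satisfies $c_x\ge h_x(1-a_x^+)$.
\end{claim}
\begin{proof}
Let $d=a_x+h_x$, so that $m-3a_x-2h_x=1-a_x-(2d-k)$. If $x\notin S$, then $2d\le k$ and the claim follows. If $x\in S$, then $x$ has at most $k-d$ neighbors in each part, so $2\pi_x\ge d^2-d(k-d)=d(2d-k)$. Hence $c_x\ge h_x(1-a_x)+a_x(2d-k)$. This is enough when $a_x\ge0$. When $a_x<0$, we have $2d-k\le d\le h_x$, and so $c_x\ge h_x$.
\end{proof}

\begin{claim}\label{clR}
We have $R\ge(\frac12-o(1))(r-s)e$ and $R\ge(\frac12-o(1))m^2b$.
\end{claim}
\begin{proof}
Choose a positive $\eta=o(1)$ with $e\le\eta^4m^2$. Let $W=\{x:h_x\ge\eta m\}$ and $L_i=\sum_{x\in B_i\setminus W}h_x$. Then $|W|\le2e/(\eta m)=o(m)$ and $|W|^2\le4\eta^2e$. Thus $\sum_iL_i\ge(1-o(1))e$. Every $x\in S$ has $h_x\ge m/4$, so $S\subseteq W$ and $T(S)\le(8e/m)^3=o(m)e$. Also,
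\[
\sum_{x\in B_i\cap W}h_x\le L_i+2\eb(B_i\cap W).
\]
In~\eqref{Rc}, use Claim~\ref{clc} for $x\in W$, and use $c_x\ge h_x(m-3a_x^+-2\eta m)$ for $x\notin W$. This yields
\[
R\ge\frac12\sum_i\bigl(m-4a_i^+-o(m)\bigr)L_i.
\]
The first bound follows, since $m-4a_i^+\ge r-s-o(m)$ and $r-s>m/3$. If $a_i<0$, then $h_x\ge|a_i|$ for all $x\in B_i$, so $L_i\ge(1-o(1))m|a_i|$. This gives the second bound.
\end{proof}

We turn to $P$. Put
\[
y=\sum_{i\ge2}a_i^+,\qquad w=a_1-y,\qquad\gamma=\sum_{i\ge2}a_i^+(y-a_i^+)\ge0.
\]
Then $a_1+y=s+b$. By~\eqref{approx}, $b=o(m)$, $w=o(m)$ and $y\le m/6+o(m)$. Exactly $a_i(m-a_i)+2e_i$ edges leave $B_i$, and every edge leaving $B_1$ also leaves another part. Since $\sum_{i\ge2}a_i^+(m-a_i^+)=y(m-y)+\gamma$, we get
\begin{equation}\label{balance}
w(r-b)+4e_1\le\gamma+2e.
\end{equation}

\begin{claim}\label{clP}
We have $b=0$. Moreover, if $w\ge0$, then $P\ge(\frac34-o(1))m\gamma-o(m)e$.
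\end{claim}
\begin{proof}
First,
\[
p(y)-\sum_{i\ge2}p(a_i^+)=\sum_{i\ge2}a_i^+(y-a_i^+)\Bigl(m-\frac23(y+a_i^+)\Bigr)\ge\frac34m\gamma.
\]
By~\eqref{pconvex}, $p(a_1)+p(y)=2p((s+b)/2)+\frac12w^2(r-b)$. As $p'(s/2)=(m^2-r^2)/2$, we have
\[
2p((s+b)/2)-2p(s/2)=\Bigl(\frac{m^2-r^2}2+o(m^2)\Bigr)b.
\]
The negative $a_i$ contribute $o(m^2)b$ to $\sum_ip(a_i)$. Hence
\begin{equation}\label{Plower}
P\ge\frac34m\gamma-\frac12w^2(r-b)-\Bigl(\frac{m^2-r^2}2+o(m^2)\Bigr)b.
\end{equation}
If $w\ge0$, then~\eqref{balance} gives $w^2(r-b)\le w(\gamma+2e)=o(m)(\gamma+e)$. If $w<0$, then $\gamma\ge y(y-a_1)\ge w^2$, so $w^2(r-b)\le m\gamma$. In either case, the first two terms of~\eqref{Plower} add up to at least $-o(m)e$, which is $-o(R)$ by Claim~\ref{clR}. The second bound in that claim now gives $D(G)\ge(r^2/2-o(m^2))b$. By~\eqref{budget}, $b=0$. The last assertion follows from~\eqref{Plower} and the estimate above for $w\ge0$.
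\end{proof}

Thus all $a_i$ are nonnegative, and $w$ is odd because $a_1+y=s$ is odd.

\medskip\noindent\textbf{Case 1.} $w\ge1$.\par
Claims~\ref{clR} and~\ref{clP} give
\[
D(G)\ge\frac13m\gamma+\Bigl(\frac14-o(1)\Bigr)(r-s)(\gamma+2e).
\]
Here $\gamma+2e\ge wr+4e_1$ by~\eqref{balance}, while $D(G)\le D_1<r(r-s)/4$. It follows that
\[
w=1,\qquad\gamma=o(m),\qquad e_1=o(m),\qquad e=\frac r2+o(m),\qquad D(G)=\Omega(m^2).
\]
So $a_1=a+1$ and $y=a$. If $\gamma>0$, then at least two of $a_2,a_3,\dots$ are positive. This implies $q\ge2$ and $2\le a\le\gamma=o(m)$, whence $D(G)\le D_2=o(m^2)$, a contradiction. Therefore $\gamma=0$ and
\[
(a_1,a_2,\dots)=(a+1,a,0,\dots,0).
\]
By~\eqref{pconvex} and~\eqref{balance}, $P=-r/2$ and $e\ge r/2$. Each $x\in S$ has $h_x\ge r/2$, so $|S|\le2$ and $T(S)=0$. We now show that the nonedges inside the parts form a star; compare~\cite{Lo} for $q=1$.

Let $z$ be a vertex with $h=h_z$ largest, and put $e'=e-h$. If $h\le r/8$, then~\eqref{Rc} gives
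\[
R\ge e\Bigl(m-3a-3-\frac r4\Bigr)>\frac r2\Bigl(\frac r2-a\Bigr),
\]
and so $D(G)>D_1$, which is impossible. Hence $h>r/8$. In particular, $z\notin B_1$ and $e'\le3r/8+o(m)$. Applying~\eqref{squares} to the $e'$ nonedges that avoid $z$, we find
\[
\sum_{x\ne z}h_x^2\le h+4e'+e'(e'+1).
\]
We also have $\sum_{x\ne z}h_x(m-3a_x)\ge h(m-3a_z)+2e'(m-3a-3)$, and $c_z\ge h(1-a_z)$ by Claim~\ref{clc}. So~\eqref{Rc} yields
\[
R\ge\frac h2(m-4a_z-1)+e'(m-3a-8-e')+U\ge e\Bigl(\frac r2-a\Bigr)+2h(a-a_z)+e'+U.
\]
The last step uses $m=r+2a+1$ and $m-3a-8-e'\ge r/2-a+1$. Since $a_z\le a$, $e\ge r/2$ and $R\le D_1+r/2=\frac r2(\frac r2-a)$, we conclude that
\[
D(G)=D_1\le D_2,\qquad e=h=\frac r2,\qquad a_z=a,\qquad U=0.
\]

After relabeling if $a=0$, we have $z\in B_2$. Each $B_i$ with $i\ge3$ induces a component $K_m$. The sets $X=B_1$ and $Y=B_2\setminus\{z\}$ are cliques of size $(k+r)/2$. Let $X_1=N(z)\cap X$, $Y_1=N(z)\cap Y$, $X_2=X\setminus X_1$ and $Y_2=Y\setminus Y_1$. Then $|Y_2|=r/2$, and hence $|X_1|=|Y_1|=k/2$. By regularity, the vertices of $X_1\cup Y_1$ have $a$ neighbors in the opposite clique, and those of $X_2\cup Y_2$ have $a+1$. As $U=0$, no edge joins $X_1$ to $Y_2$. The $ak/2$ edges from $X_1$ to $Y$ therefore end in $Y_1$, and they are all the edges from $Y_1$ to $X$. Thus $G[B_1\cup B_2]\in\mathcal A$, and $G$ is listed in~$(i)$.

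\medskip\noindent\textbf{Case 2.} $w\le-1$.\par
Now $a_1\le a$ and $\sum_ia_i=2a+1$, so at least three of the $a_i$ are positive. Hence $a\ge1$, $q\ge2$, and
\begin{equation}\label{budget2}
P+R\le D_2=P_0+2\rho(a-\rho)\le P_0+a^2/2.
\end{equation}
By Claim~\ref{clR}, $R\ge0$. Suppose that $a_2<a$, so that $a\ge2$. The sequence $(a_i)$ is majorized by $(2,1,1,1)$ if $a=2$, and by $(a,a-1,2)$ if $a\ge3$, where sequences are padded with zeros. Since $p$ is convex on $[0,m/2]$ and $p(0)=0$, we obtain
\[
P-P_0\ge
\begin{cases}
p(2)-2p(1)=2m-4,&a=2,\\
p(a)+p(1)-p(a-1)-p(2)=2(a-2)(m-a-1),&a\ge3.
\end{cases}
\]
Both values exceed $a^2/2$, contrary to~\eqref{budget2}. Therefore
\[
(a_1,a_2,\dots)=(a,a,1,0,\dots,0),\qquad P=P_0,\qquad R\le2\rho(a-\rho).
\]
Claim~\ref{clR} now gives $e\le(1+o(1))a^2/(r-s)\le m/12+o(m)$. By~\eqref{squares}, and by~\eqref{dropT} applied to the set $B_1\cup B_2$,
\begin{equation}\label{Rtwo}
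R\ge e(m-3a-e-1)+\sum_{x\in B_1\cup B_2}\pi_x.
\end{equation}

Let $\psi$ be the function on the integers that has period $a$ and equals $i(a-i)$ for $0\le i\le a$. Then $|\psi(i)-\psi(j)|\le a|i-j|$. For $0<i,j<a$, the difference $\psi(i)+\psi(j)-\psi(i+j)$ equals $2ij$ if $i+j\le a$, and equals $2(a-i)(a-j)$ otherwise. So $\psi$ is subadditive, and strictly so when neither argument is divisible by $a$.

For $x\in B_1\cup B_2$, let $\mu_x$ be the number of neighbors of $x$ outside $B_1\cup B_2$, and put $\mu_x'=\min\{\mu_x,a\}$. Then
\[
\mu_x-h_x\le\mu'_x\le\mu_x\quad\text{and}\quad\pi_x\ge\mu_x(a+h_x-\mu_x)\ge\psi(\mu'_x).
\]
Let $M_i=\sum_{x\in B_i}\mu_x$ for $i=1,2$, and let $e^*=e-e_1-e_2$. Counting the edges that leave $B_1$ and $B_2$ gives $M_1-M_2=2e_1-2e_2$. Exactly $k+2e_3$ edges leave $B_3$, and exactly $2e_i$ edges leave $B_i$ for $i\ge4$, so $|M_1+M_2-k|\le2e^*$. Hence
\[
\frac k2-e\le M_1-2e_1\le\sum_{x\in B_1}\mu'_x\le M_1\le\frac k2+e.
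\]
It follows that $\sum_{x\in B_1}\pi_x\ge\psi(k/2)-ae=\rho(a-\rho)-ae$, and the same holds for $B_2$. By~\eqref{Rtwo},
\[
R\ge2\rho(a-\rho)+e(m-5a-e-1).
\]
Since $m-5a-e-1\ge m/12-o(m)>0$, we must have $e=0$ and $R=2\rho(a-\rho)$. In particular, $D(G)=D_2\le D_1$.

All parts are now cliques, and each $B_i$ with $i\ge4$ induces a component $K_m$. For $i=1,2$ we have $\sum_{x\in B_i}\mu_x=k/2$ and $\sum_{x\in B_i}\psi(\mu_x)=\psi(k/2)$. By strict subadditivity, each of $B_1,B_2$ has at most one vertex with $0<\mu_x<a$. Thus $G[B_1\cup B_2\cup B_3]\in\mathcal B$, and $G$ is listed in~$(ii)$.

Both cases contradict the choice of $G$, so the theorem holds for all sufficiently large $k$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{CDK} S. Cambie, R. de Joannis de Verclos and R. J. Kang, Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems, \emph{J. Graph Theory} 102 (2023), 67--85.
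\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Adv. Comb.} (2020), Paper No.~10.
\bibitem{CGLTY} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461 (2026).
\bibitem{GLS} W. Gan, P.-S. Loh and B. Sudakov, Maximizing the number of independent sets of a fixed size, \emph{Combin. Probab. Comput.} 24 (2015), 521--527.
\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{Hag} R. H\"aggkvist, Odd cycles of specified length in non-bipartite graphs, in: \emph{Graph Theory (Cambridge, 1981)}, North-Holland Math. Stud. 62, North-Holland, 1982, 89--99.
\bibitem{HHMX} J. He, X. Hou, J. Ma and T. Xie, Counting triangles in regular graphs, arXiv:2309.02993 (2023).
\bibitem{Lo} A. Lo, Triangles in regular graphs with density below a half, \emph{Combin. Probab. Comput.} 18 (2009), 435--440.
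\bibitem{PR} L. Petingi and J. Rodr\'iguez, A new technique for the characterization of graphs with a maximum number of spanning trees, \emph{Discrete Math.} 244 (2002), 351--373.
\end{thebibliography}
\end{document}
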